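\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\symb}{\operatorname{symb}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Twisted higher indices and nilpotent magnetic fields]
{Twisted higher index theory on good orbifolds\\ and nilpotent magnetic fields}
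\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the twisted higher index theorem of Marcolli and
Mathai on good orbifolds, for group cocycles of every even degree. The pairing
of the index with a cocycle is shown to be an index of degree zero, taken in
the presence of a second magnetic field with values in a nilpotent commutative
algebra. The classical local index theorem then gives the formula, including
its constant. We also recover the range of the area cocycle on $K$-theory for
cocompact Fuchsian groups, which is the source of the fractional quantum
numbers of Marcolli and Mathai.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we show that the twisted higher index theorem on a good orbifold
follows from the local index theorem for Dirac operators by a short
computation in an exterior algebra.

Let $\Gamma\to X\to M$ be a covering of a compact manifold. Atiyah \cite{At}
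computed the trace of the index of a $\Gamma$-invariant elliptic operator on
$X$. Connes and Moscovici \cite{CM} replaced the trace by the cyclic cocycle
of an arbitrary group cocycle. Gromov \cite{Gr} kept the trace, but coupled
the operator to a magnetic field $\omega$, so that it commutes only with a
projective action of $\Gamma$. Marcolli and Mathai combined these results and
allowed $M$ to be a good orbifold. Their theorem (\cite[Theorem 2.6]{MM},
stated for all $q$ in \cite[Theorem 2.2]{MM2}) says that for a cocycle $c$ of
degree $2q$,
\[
\Ind_c(P)=\frac{q!}{(2\pi i)^q(2q)!}
\big\langle \Td(M)\,\ch(\symb P)\,f^*[c]\,e^{-\omega/2\pi},[T^*M]\big\rangle .
\]

The proof in \cite{MM} reduces this formula to the localized index theorem of
\cite[\S3]{CM}. There the trace of a product of $2q+1$ operators built from the
heat kernel is evaluated with Getzler's symbolic calculus. Other proofs of the
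Connes--Moscovici theorem and its extensions use superconnections over a
noncommutative base \cite{Lo,BGL}, excision in cyclic cohomology \cite{Ni},
the bivariant Chern character \cite{Pe}, or the algebraic index theorem
\cite{PPT}. See \cite{GM} for a later treatment of the localized indices.

We use none of these methods. Apart from the existence of parametrices, we
quote two classical results: the local index theorem for a single Dirac
operator, which \cite{MM} already needs for $q=0$, and equivariant Bott
periodicity. Neither involves a group cocycle.

The argument is as follows. A cut-off function gives an equivariant map
$\theta$ from $X$ to the vector space with basis $\Gamma$. The two-form
$\Omega=d\theta\,d\theta$ has coefficients in the even part of an exterior
algebra, and $f^*[c]$ is represented by $\ell(\Omega^q)$ for an invariant
linear form $\ell$. We treat $\Omega$ as a second magnetic field. It twists the
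composition of kernels by the exponential of a flux, and since this flux has
square zero, the twisted composition is exactly the Fedosov product. We then
compute the trace of the twisted index in two ways. The binomial series gives
$\binom{2q}{q}\Ind_c(P)$. The local index theorem gives the usual integral with
an extra factor $\ell(\Omega^q)/q!(2\pi i)^q$. Equating the two proves the
theorem.

Several ingredients are borrowed. The Fedosov product and the formula for
lifting an idempotent come from \cite{Fe,CQ}, and they appear in higher index
theory in \cite{Pe}. Computing a pairing through an index theorem with
coefficients in an algebra with a trace is the method of Connes, Gromov and
Moscovici \cite{CGM}, see also \cite[III.4]{Co}; this is the work closest in
spirit to ours. Connes uses an exterior algebra on the elements of $\Gamma$ in
\cite[III.2.$\delta$]{Co}. That every class is obtained from a power of a
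single class with twisted coefficients is the universality of the
Berstein--\v Svarc class \cite{DR}. For $\Gamma=\Z^d$, differentiating the
trace in the magnetic field is known to give the higher pairings, by the
St\v reda formulas \cite[\S5.6]{PS}. What we believe to be new is the
identification of the Fedosov deformation with a magnetic twist, under which
the deformed Dirac operator is again an ordinary Dirac operator.

Section 1 contains the definitions, and section 2 contains the proof.
Section 3 is an application. There we recover the range of the area cocycle
\cite[Theorem 5.3]{MM}, using a known Fredholm index argument in place of the
computation of the twisted $K$-theory.

\section{Preliminaries}

\subsection{Good orbifolds and projective actions}
Let $M$ be a compact connected good orbifold of even dimension $n$. As in
\cite[\S1.1]{MM}, orbifolds are effective and oriented. The orbifold
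fundamental group $\Gamma$ acts properly and cocompactly on the universal cover
$X$, preserving the orientation and a Riemannian metric. Forms and bundles on
$M$ are $\Gamma$-invariant forms and equivariant bundles on $X$. Fix a real
function $h\in C_c^\infty(X)$ such that, with $\chi=h^2$ and
$\chi_\gamma(x)=\chi(\gamma^{-1}x)$,
\[
\sum_{\gamma\in\Gamma}\chi_\gamma=1 .
\]
Then $\int_M\beta=\int_X\chi\beta$ for any invariant form $\beta$.

Let $\omega=d\eta$ be a real invariant two-form on $X$, and let
$\nabla=d+i\eta$. The Chern character form of $\nabla$ is $e^{-\omega/2\pi}$;
it is written $e^\omega$ in \cite{MM}. Since $X$ is simply connected, each
$\gamma$ lifts to a unitary automorphism of the trivial line bundle preserving
$\nabla$. For an equivariant Hermitian bundle $E$ this gives unitaries
$T_\gamma$ on $L^2(X,E)$ and a multiplier $\sigma$, with
\[
T_1=1,\qquad T_\gamma T_{\gamma'}=\bar\sigma(\gamma,\gamma')T_{\gamma\gamma'},
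\qquad T_\gamma\chi T_\gamma^{-1}=\chi_\gamma .
\]
We call an operator \emph{invariant} if it commutes with all $T_\gamma$. The
operators $\widetilde D\otimes\nabla$ of \cite{MM}, obtained by coupling a
$\Gamma$-invariant elliptic differential operator $\widetilde D$ to $\nabla$,
are invariant and have the same principal symbol as $\widetilde D$.

\subsection{The index map}
All pseudodifferential operators will be properly supported. The average
$\sum_\gamma T_\gamma\chi AT_\gamma^{-1}$ of such an operator $A$ is invariant.
It follows that every $\Gamma$-invariant symbol is the principal symbol of an
invariant operator, and that an invariant elliptic operator $P$ from $E^+$ to
$E^-$ has an invariant parametrix $Q$. Put $S_0=1-QP$, $S_1=1-PQ$ and
$G=(1+S_0)Q$, so that $GP=1-S_0^2$ and $PG=1-S_1^2$. On $E=E^+\oplus E^-$
define
\begin{equation}\label{idem}
e=\begin{pmatrix}S_0\\ P\end{pmatrix}\begin{pmatrix}S_0& G\end{pmatrix}
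=\begin{pmatrix}S_0^2&S_0G\\ S_1P&1-S_1^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
The row times the column is $1$, so $e$ is an idempotent. The difference
$R=e-e_0$ is smoothing.

The twisted group algebra $\C(\Gamma,\sigma)$ has basis $\delta_\gamma$,
product
$\delta_\gamma\delta_{\gamma'}=\sigma(\gamma,\gamma')\delta_{\gamma\gamma'}$,
and trace $\tr$ given by the coefficient of $\delta_1$. Since
$\gamma\mapsto T_\gamma\otimes\delta_\gamma$ is multiplicative, the finite sum
\[
\Theta(A)=\sum_\gamma hAT_\gamma h\otimes\delta_\gamma
\]
defines a homomorphism on invariant smoothing operators. Its coefficients are
smooth kernels supported in a fixed compact set, and such kernels embed, with
their trace, in the algebra $\mathcal R$ of rapidly decreasing matrices. The
$(\Gamma,\sigma)$-index of $P$ is
$\Theta_*([e]-[e_0])\in K_0(\mathcal R\otimes\C(\Gamma,\sigma))$. This is the
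construction of \cite[\S2.1]{MM}, written with a cut-off function in place of
local sections.

\subsection{Group cocycles and cyclic cocycles}
Let $k=2q\geq0$, and let $c:\Gamma^{k+1}\to\C$ be a left invariant cocycle. As
in \cite{CM} and \cite[\S\S1.7, 5]{MM}, cocycles are taken to be alternating;
every class has such a representative. The associated cyclic cocycle is
\[
\tr_c(\delta_{g_0},\dots,\delta_{g_k})
=c(1,g_1,g_1g_2,\dots,g_1\cdots g_k)\,\tr(\delta_{g_0}\cdots\delta_{g_k}),
\]
and its pairing with the index is
$\Ind_c(P)=(\tr_c\#\Tr)(\Theta R,\dots,\Theta R)$.

Expand this expression, put $\gamma_j=g_0\cdots g_{j-1}$, and move the
operators $T_{g_j}$ to the right. Only terms with $g_0\cdots g_k=1$ contribute.
In these the scalars $T_{g_0}\cdots T_{g_k}$ and
$\delta_{g_0}\cdots\delta_{g_k}$ cancel, and the value of $c$ is
$c(\gamma_1,\dots,\gamma_k,1)=c(1,\gamma_1,\dots,\gamma_k)$. Hence
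\begin{equation}\label{pairing}
\Ind_c(P)=\sum_{\gamma_1,\dots,\gamma_k}c(1,\gamma_1,\dots,\gamma_k)\,
\Tr(\chi R\chi_{\gamma_1}R\cdots\chi_{\gamma_k}R).
\end{equation}

The functions $\chi_\gamma$ give an equivariant map from $X$ to the simplex
spanned by $\Gamma$, and so a classifying map $f:M\to\underline B\Gamma$. The
class $f^*[c]$ is represented by the pullback of the Whitney form of $c$,
\[
\alpha_c=\sum c(\gamma_0,\dots,\gamma_k)\,\chi_{\gamma_0}\,
d\chi_{\gamma_1}\cdots d\chi_{\gamma_k}
=\sum c(1,\gamma_1,\dots,\gamma_k)\,d\chi_{\gamma_1}\cdots d\chi_{\gamma_k}.
\]
The two sums agree by the cocycle identity and $\sum d\chi_\gamma=0$.

\subsection{The local index theorem}\label{local}
Let $E$ be a graded Clifford module on $X$, with Clifford multiplication $\cl$,
a Clifford connection and Dirac operator $D_E$. Let $W$ be a finite dimensional
vector space, and let $A$ be an $\operatorname{End}(W)$-valued one-form with
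curvature $F$. Consider the Dirac operator $\mathsf D=D_E+\cl(A)$ on
$E\otimes W$. The transport equations along geodesics define an approximate
heat kernel for $\mathsf D^2$,
\[
H_t(x,y)=\psi(d(x,y))\,(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}
\sum_{j=0}^Nt^j\Phi_j(x,y),
\]
where $\psi$ equals $1$ near $0$ and has small support \cite[\S2.5]{BGV}. The
construction is local, and it commutes with isometries and gauge
transformations. Given $m$, the following hold as $t\to0$, on compact sets,
provided $N$ is large.
\begin{itemize}
\item[(a)] $H_ts\to s$ uniformly, for $s$ in any bounded set of smooth
sections.
\item[(b)] The kernel of $\mathsf DH_t-H_t\mathsf D$ tends to $0$ in $C^m$.
\item[(c)] $\str_EH_t(x,x)\,dx\to
\big[\hat A(X)\,\ch(E/\mathbb S)\,e^{-F/2\pi i}\big]_n$ uniformly, as
$\operatorname{End}(W)$-valued forms.
\end{itemize}
Here $\ch(E/\mathbb S)$ is the Chern character form of $E$ relative to the
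local spinor bundle. Statements (a) and (b) are local, so they can be checked
on a closed manifold. There $H_t-e^{-t\mathsf D^2}\to0$ in $C^{m+1}$ by
\cite[Theorem 2.30]{BGV}, and $e^{-t\mathsf D^2}$ commutes with $\mathsf D$.
Statement (c) is the local index theorem \cite[Theorem 4.1]{BGV}. The
connection $A$ need not be unitary. Indeed (c) amounts to polynomial identities
in the jets of $A$, so the unitary case implies the general one.

\section{The twisted higher index theorem}

\subsection{A second magnetic twist}
Let $V$ be the complex vector space with basis $\xi_\gamma$,
$\gamma\in\Gamma$, with $\Gamma$ acting by left translation. Let $V_0$ and
$V_1$ consist of the vectors whose coefficients sum to $0$ and to $1$. The map
\[
\theta:X\to V_1,\qquad\theta_x=\sum_\gamma\chi_\gamma(x)\,\xi_\gamma,
\]
is equivariant. Regard $c$ as the linear form
$\xi_{\gamma_0}\cdots\xi_{\gamma_k}\mapsto c(\gamma_0,\dots,\gamma_k)$ on
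$\bigwedge^{k+1}V$. Since
\[
(\xi_{\gamma_1}-\xi_{\gamma_0})\cdots(\xi_{\gamma_{k+1}}-\xi_{\gamma_0})
=\sum_j(-1)^j\xi_{\gamma_0}\cdots\widehat{\xi_{\gamma_j}}\cdots
\xi_{\gamma_{k+1}},
\]
the cocycle identity says that $c$ vanishes on $\bigwedge^{k+1}V_0$. Therefore
\[
\ell(b)=c(vb),\qquad b\in\textstyle\bigwedge^kV_0,\quad v\in V_1,
\]
does not depend on $v$. In particular $\ell$ is $\Gamma$-invariant. Let
$\Lambda$ be the exterior algebra of $V_0$ modulo the elements of degree
greater than $k$, and extend $\ell$ to $\Lambda$ by zero in degrees less than
$k$. The even part $B$ of $\Lambda$ is commutative.

An \emph{operator with coefficients in $\Lambda$} is a sum $\sum b_Ia_I$, where
$b_I\in\Lambda$ and the $a_I$ are pseudodifferential operators on $E$. We
require the supports of the kernels to form a locally finite family within a
bounded distance of the diagonal. Degree and parity refer to $\Lambda$ alone,
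and elements of $\Lambda$ commute with scalar operators and differential forms.
The group acts by $ba\mapsto\gamma(b)\,T_\gamma aT_\gamma^{-1}$. Let $\cP$ be
the graded algebra of invariant elements, and $\cS$ the ideal of those with
smooth kernel. The formula
\[
(\partial a)(x,y)=(\theta_x-\theta_y)\,a(x,y)
\]
defines a graded derivation of $\cP$ with $\partial^2=0$. On the even part
$\cP^\ev$ we introduce the Fedosov product
\[
a*b=ab-\partial a\,\partial b .
\]
Thus the integrand $a(x,y)b(y,z)$ is multiplied by
$\exp(-(\theta_x-\theta_y)(\theta_y-\theta_z))$, a magnetic phase attached to
the triangle $xyz$. For $a\in\cP^\ev$ and $v\in V_1$, let $\rho_v(a)$ be the
operator with kernel
\[
\big(1-(\theta_x-v)(\theta_y-v)\big)\,a(x,y).
\]
The factor here is invertible, and equals $1$ on the diagonal. Finally, for
$a\in\cS^\ev$ put
\[
\tau(a)=\ell\Tr(\chi a)=\int_X\chi(x)\,\ell\big(\tr a(x,x)\big)\,dx .
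\]

\begin{lemma}\label{trace}
For $a,b\in\cP^\ev$ one has $\rho_v(a*b)=\rho_v(a)\rho_v(b)$, so the product
$*$ is associative. If $a$ or $b$ is smoothing, then
$\tau(a*b)=\tau(ab)=\tau(b*a)$.
\end{lemma}

\begin{proof}
The first claim is the identity
\[
(1-u_1u_2)(1-u_2u_3)=(1-u_1u_3)\big(1-(u_1-u_2)(u_2-u_3)\big),
\qquad u_j\in V_0.
\]
For the second, the kernel of $\partial a\,\partial b$ vanishes on the
diagonal, because $(\theta_x-\theta_y)(\theta_y-\theta_x)=0$. Moreover, as $B$
is commutative and $\ell$ is invariant,
\[
\tau(ab)=\sum_\gamma\ell\Tr(\chi a\chi_\gamma b)
=\sum_\gamma\ell\Tr(\chi_\gamma b\chi a)
=\sum_\gamma\ell\Tr(\chi b\chi_{\gamma^{-1}}a)=\tau(ba).\qedhere
\]
\end{proof}

\subsection{The higher index as a trace}
Let $P$ be an invariant elliptic operator, and $e$ the idempotent
\eqref{idem}. A \emph{lift} of $e$ is an element $p\in\cP^\ev$ with degree zero
part $e$, such that $p*p=p$ and $p-e_0\in\cS$.

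\begin{prop}\label{lift}
Lifts exist, and every lift satisfies
$\tau(p-e_0)=\binom{2q}{q}\Ind_c(P)$.
\end{prop}

\begin{proof}
Let $p,p'$ be lifts, and put $w=1+(2p'-1)*(p-p')$. Then $w-1$ is smoothing and
has no part of degree zero, so $w$ is $*$-invertible. Also $w*p=p'*w$. Hence
$p'-p$ is the $*$-commutator of $w-1$ and $p*w^{-1}$, and $\tau(p'-p)=0$. It
suffices therefore to treat one lift.

Put $J=2e-1$. Since $J^2=1$, the elements $J$ and $\partial J=2\partial R$
anticommute. So $z=(\partial J)^2$ commutes with both, and $\partial z=0$. The
element $J'=J(1-z)^{-1/2}$, defined by the terminating binomial series, thus
satisfies
\[
J'*J'=\big(J^2-(\partial J)^2\big)(1-z)^{-1}=1 .
\]
This gives the lift
\begin{equation}\label{CQ}
p=\tfrac12(1+J')=e+(e-\tfrac12)\sum_{j\geq1}\binom{2j}{j}(\partial R)^{2j}.
\end{equation}
For $k>0$ the kernel of $(\partial R)^k$ vanishes on the diagonal, since the
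vectors $\theta_{x_0}-\theta_{x_1},\dots,\theta_{x_{k-1}}-\theta_{x_0}$ sum to
zero and so have product zero. As $e-\frac12$ differs from $R$ by a bundle
endomorphism, we get
$\tau(p-e_0)=\binom{2q}{q}\tau(R(\partial R)^k)$. This is also true for $k=0$.

Taking $v=\theta_{x_0}$ in the definition of $\ell$ gives
\[
\ell\big((\theta_{x_1}-\theta_{x_2})\cdots(\theta_{x_k}-\theta_{x_0})\big)
=c(\theta_{x_0}\theta_{x_1}\cdots\theta_{x_k}).
\]
Therefore
\[
\tau(R(\partial R)^k)=\sum c(\gamma_0,\dots,\gamma_k)\,
\Tr(\chi\chi_{\gamma_0}R\chi_{\gamma_1}R\cdots\chi_{\gamma_k}R).
\]
Translate each term by $\gamma_0^{-1}$ and use
$\sum\chi_{\gamma_0^{-1}}=1$. The result is \eqref{pairing}.
\end{proof}

\begin{cor}\label{homotopy}
The number $\Ind_c(P)$ depends only on the class of $\symb P$ in the orbifold
$K$-theory of $T^*M$, and is additive in this class.
\end{cor}

\begin{proof}
A smooth family of operators and parametrices gives, by \eqref{CQ}, a smooth
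family of lifts $p_s$. Then $\dot p=[[\dot p,p]_*,p]_*$ with $\dot p$
smoothing, so $\tau(p_s-e_0)$ is constant. The choices of $P$ with a given
principal symbol, and of $Q$, are connected by line segments. A smooth homotopy
of elliptic symbols, in which the order may vary, gives such a family by the
usual construction and averaging. Finally, $\Ind_c$ is additive on direct sums,
and it vanishes on bundle isomorphisms, for which one can take $R=0$. These are
the relations defining the $K$-group \cite[I, \S2]{AS}.
\end{proof}

\subsection{Dirac operators}

\begin{prop}\label{dirac}
Let $E$ be a graded Clifford module on $M$, let $D=D_E+\cl(i\eta)$, and let $P$
be the part of $D$ from $E^+$ to $E^-$. Then
\[
\binom{2q}{q}\Ind_c(P)=\frac1{q!\,(2\pi i)^q}
\int_M\hat A(M)\,\ch(E/\mathbb S)\,e^{-\omega/2\pi}\,\alpha_c .
\]
\end{prop}

\begin{proof}
\emph{The twisted parametrix.} Modulo $\cS$ we have
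$Q*P=1-\partial Q\,\partial P$, which is $*$-invertible by nilpotence, and
likewise for $P*Q$. So $P$ has a two-sided $*$-inverse modulo $\cS$ whose
degree zero part is $Q$. Repeat the construction \eqref{idem} with this inverse
and the product $*$. We obtain a lift of $e$, and an element $G'\in\cP^\ev$
such that
\[
U_0=1-G'*P,\qquad U_1=1-P*G'
\]
are smoothing and the diagonal entries of the lift are $U_0$ and $1-U_1$. By
Proposition \ref{lift},
\begin{equation}\label{calderon}
\binom{2q}{q}\Ind_c(P)=\tau(U_0)-\tau(U_1).
\end{equation}

\emph{The twisted operator.} Since $(\theta-v)^2=0$ and
$[D,\theta]=\cl(d\theta)$,
\[
\rho_v(D)=D-(\theta-v)D(\theta-v)=D_E+\cl(A_v),\qquad
A_v=i\eta-(\theta-v)\,d\theta .
\]
This is the Dirac operator coupled to a $B$-valued connection. As $B$ is
commutative, the curvature is
\[
F=dA_v=i\omega-\Omega,\qquad
\Omega=\sum_{\gamma,\gamma'}d\chi_\gamma\,d\chi_{\gamma'}\,
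\xi_\gamma\xi_{\gamma'} .
\]
Taking $v=\xi_1$ in the definition of $\ell$ gives $\ell(\Omega^q)=\alpha_c$.

Over any relatively compact set, $A_v$ takes values in a finite dimensional
unital subalgebra $W\subset B$, which acts on itself by multiplication. So
section \ref{local} applies. The transport equations are $W$-linear and have
unique solutions, so they define a kernel $H_t^v$ on $E$ with coefficients in
$B$, independent of the choice of $W$. Define $K_t$ by $\rho_v(K_t)=H^v_t$.

For $v'\in V_1$ put $g=1+(v'-v)(\theta-v)$. Then
$\rho_{v'}(a)=g^{-1}\rho_v(a)g$ and $A_{v'}=A_v+g^{-1}dg$. By gauge covariance,
$K_t$ does not depend on $v$. The action of $\gamma$ carries $H^v_t$ to
$H^{\gamma v}_t$ and $\rho_v$ to $\rho_{\gamma v}$, so $K_t$ is invariant. Thus
$K_t\in\cS^\ev$. Let $K_t^\pm$ be its restrictions to $E^\pm$.

\emph{The limit.} By Lemma \ref{trace},
\[
\tau(K_t^+)-\tau(K_t^-)=\tau(K_t^+*U_0)-\tau(K_t^-*U_1)
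+\tau\big((P*K_t^+-K_t^-*P)*G'\big).
\]
Let $t\to0$, and apply $\rho_v$ to turn each $*$-product into a composition.
By (a), the first two terms on the right tend to $\tau(U_0)-\tau(U_1)$. The
last term pairs the kernel of $P*K_t^+-K_t^-*P$ with a fixed distribution on a
fixed compact set. By (b), it tends to $0$ if $N$ is large. By (c), the left
side tends to
\[
\int_X\chi\,\hat A(X)\,\ch(E/\mathbb S)\,e^{-\omega/2\pi}\,
\ell\big(e^{\Omega/2\pi i}\big).
\]
Since $\ell(e^{\Omega/2\pi i})=\alpha_c/q!(2\pi i)^q$, the claim follows from
\eqref{calderon}.
\end{proof}

\subsection{The index formula}
Write $\Td(M)$ for the Todd class of the complexified tangent bundle, and
orient $T^*M$ as in \cite{AS}.

\begin{thm}[Twisted higher index theorem]\label{main}
Let $M$ be a compact good orbifold of even dimension, with orbifold fundamental
group $\Gamma$. Let $P$ be an invariant elliptic pseudodifferential operator on
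its universal cover, for instance $P=\widetilde D\otimes\nabla$. Then for every
$q\geq0$ and every group cocycle $c$ of degree $2q$,
\[
\Ind_c(P)=\frac{q!}{(2\pi i)^q(2q)!}
\big\langle \Td(M)\,\ch(\symb P)\,f^*[c]\,e^{-\omega/2\pi},[T^*M]\big\rangle .
\]
\end{thm}

\begin{proof}
For the symbol of a Dirac operator, integration over the fibres of $T^*M$ turns
$\Td(M)\ch(\symb P)$ into $\hat A(M)\ch(E/\mathbb S)$, by the usual computation
\cite[III]{AS}. In this case the theorem is Proposition \ref{dirac}. By
Corollary \ref{homotopy}, it remains to see that Dirac symbols generate the
orbifold $K$-theory of $T^*M$.

The group $\Gamma$ acts freely on the oriented orthonormal frame bundle of $X$.
The quotient $Y$ is a closed $SO(n)$-manifold, and the group in question is
$K_{SO(n)}(Y\times\R^n)$. Let $\mathrm{Spin}(n)$ act through $SO(n)$.
Equivariant Bott periodicity \cite{At2} states that multiplication by the class
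$\beta$ of $\cl:\mathbb S^+\to\mathbb S^-$ is an isomorphism
\[
K_{\mathrm{Spin}(n)}(Y)\longrightarrow K_{\mathrm{Spin}(n)}(Y\times\R^n).
\]
Both groups split according to the sign by which the central element $-1$
acts. The summand of the target with sign $+$ is $K_{SO(n)}(Y\times\R^n)$, and
$\beta$ has sign $-$. So every class in that summand is $([W_0]-[W_1])\beta$,
where $-1$ acts on each $W_j$ by $-1$. The bundles $\mathbb S\otimes W_j$ are
then $SO(n)$-equivariant, and define graded Clifford modules on $M$. The given
class is the difference of their Dirac symbols.
\end{proof}

\begin{rems*}
The cocycle is only evaluated on finite sets, so no growth condition and no
completion of the group algebra is needed. The singular points of $M$ need no
separate treatment, since all the analysis takes place on $X$. For $\omega=0$
and a free action, Theorem \ref{main} is the theorem of Connes and Moscovici.
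\end{rems*}

\section{Range of the higher trace and fractional quantum numbers}

Let $\Gamma$ be a cocompact Fuchsian group of signature
$(g,\nu_1,\dots,\nu_r)$. The orbifold $M=\Gamma\backslash\HH$ has area
$2\pi\phi$, where
\[
\phi=2(g-1)+\sum_j(1-1/\nu_j).
\]
Let $\sigma$ come from a two-form as in section 1.1. Up to coboundaries, these
are the multipliers with trivial Dixmier--Douady invariant. Fix $o\in\HH$ with
trivial stabilizer, and let $c(\gamma_0,\gamma_1,\gamma_2)$ be the oriented
area of the geodesic triangle with vertices $\gamma_jo$. Then $f^*[c]$ is the
class of the area form.

We recall how $\tr_c$ is defined on $K_0(C_r^*(\Gamma,\sigma))$; see
\cite{Jo}, \cite[\S6]{CM}, and \cite{Ch} for the twisted case. Let
$\mathcal A$ be the space of functions $u$ on $\Gamma$ with
$\sum|u(\gamma)|^2(1+d(o,\gamma o))^s<\infty$ for all $s$. For
$u\in\mathcal A$, convolution by $|u|$ is bounded on $\ell^2(\Gamma)$.
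Moreover $\mathcal A$ is a dense subalgebra of $C_r^*(\Gamma,\sigma)$, closed
under holomorphic functional calculus. The cocycle $\tr_c$ extends to
$\mathcal A$, and the resulting map $[\tr_c]$ on $K_0$ takes the value
$\Ind_c(P)$ on the index of $P$.

The next theorem is \cite[Theorem 5.3]{MM}, where the normalizing factor $2i$
is suppressed. The integrality argument adapts that of Connes, Bellissard and
Avron--Seiler--Simon \cite{Co,BES,ASS}, which was used on the hyperbolic plane
in \cite{CHMM}. The reflection argument in it is due to Colin de Verdi\`ere,
see \cite{ASS}.

\begin{thm}
One has $2i\,[\tr_c]\big(K_0(C_r^*(\Gamma,\sigma))\big)=\phi\Z$.
\end{thm}

\begin{proof}
For the Dolbeault operator coupled to $\nabla$, Theorem \ref{main} gives
$\Ind_c=2\pi\phi/4\pi i$. So the range contains $\phi\Z$.

Conversely, let $p$ be a projection in a matrix algebra over $\mathcal A$. The
equation $\delta_ap=\sum_bp(a,b)\delta_b$ defines a projection with matrix
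$(p(a,b))_{a,b\in\Gamma}$, which we also call $p$. Both $\|p(a,b)\|$ and
$t(a,b,b')=\tr\big(p(a,b)p(b,b')p(b',a)\big)$ are left invariant, and
\[
\tr_c(p,p,p)=\sum_{b,b'}c(1,b,b')\,t(1,b,b').
\]
Fix an oriented orthonormal frame on $\HH$. For $x\notin\Gamma o$, let
$u_x(a)\in U(1)$ be the direction from $x$ to $ao$, and put
$Z_x=p-u_xpu_x^*$. A segment of length at most $1$ subtends an angle
$O(e^{-s})$ at distance $s$, while circles have length $O(e^s)$. By the
triangle inequality in $L^2$,
\[
\int_\HH|u_x(a)-u_x(b)|^2dx\leq C\,(1+d(ao,bo))^2 .
\]
Unfolding over a fundamental domain $\mathcal F$ then shows that the
Hilbert--Schmidt norms satisfy $\int_{\mathcal F}\|Z_x\|_2^2\,dx<\infty$.

When $Z_x$ is Hilbert--Schmidt, $\Tr Z_x^3$ is an integer, equal up to a fixed
sign to the Fredholm index of $pu_xp$ on the range of $p$ \cite{ASS}. The map
$x\mapsto u_x$ is norm continuous on the connected set $\HH\setminus\Gamma o$.
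Hence $Z_x$ is compact throughout this set and the index is constant. So
$\Tr Z_x^3$ equals a fixed integer $m$ almost everywhere.

Let $\vartheta_1,\vartheta_2,\vartheta_3\in(-\pi,\pi)$ be the oriented angles
subtended at $x$ by the sides of the triangle $(ao,bo,b'o)$. Multiplying out
gives
\[
m=2i\sum_{a,b,b'}t(a,b,b')\,
(\sin\vartheta_1+\sin\vartheta_2+\sin\vartheta_3).
\]
Each $\vartheta_j-\sin\vartheta_j$ is integrable in $x$, and is odd under
reflection in the corresponding side. The sum $\sum\vartheta_j$ equals
$\pm2\pi$ inside the triangle, according to its orientation, and $0$ outside.
Hence $\int_\HH\sum\sin\vartheta_j\,dx=2\pi c(a,b,b')$.

Now integrate the formula for $m$ over $\mathcal F$ and unfold. This is
legitimate because the matrix $(\|p(a,b)\|)$ is bounded on $\ell^2(\Gamma)$, so
that the sum of the absolute values is $O(\|Z_x\|_2^2)$. We obtain
$2\pi\phi\,m=4\pi i\,\tr_c(p,p,p)$, as required.
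\end{proof}

\begin{rems*}
If an energy lies in a spectral gap of the Harper operator of $(\Gamma,\sigma)$,
the corresponding spectral projection $p$ belongs to $\mathcal A$. So
$2i\tr_c(p,p,p)$ is constant across the gap and is an integer multiple of the
fraction $\phi$. The comparison of $\tr_c$ with the Connes--Kubo cocycle in
\cite[\S6]{MM} is a separate question, which we do not treat.
\end{rems*}

\end{document}
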